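\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\let\eps\varepsilon
\def\ex{\mathrm{ex}}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cP{\mathcal P}

\title{Exact results for partial bipartite tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grosu and Hladk\'y bounded, with error $o(n^2)$, the number of edges in an
$n$-vertex graph without $\ell$ disjoint copies of a bipartite graph $H$. We
obtain the optimal error term in their theorem. For complete bipartite graphs,
and for bipartite graphs with a perfect matching, we show that one of two simple
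obstructions is exactly extremal whenever $\ell\ge C(1+\ex(n,H)/n)$. With a
third obstruction, the exact result extends, for large $n$, to every $\ell$ when
$H$ is an even cycle or $K_{s,t}$ with $t\ge s\ge2$ and $t>(s-1)!$.
\end{abstract}
\maketitle

\section{Introduction}

The theorems of Tur\'an~\cite{Tur} and of Erd\H os and Stone~\cite{ES} give the
asymptotics of $\ex(n,H)$, the largest number of edges in an $H$-free graph of
order $n$, unless $H$ is bipartite. The bipartite case is the Zarankiewicz
problem. There the basic estimate is
\begin{equation}\label{eq:KST}
\ex(n,K_{s,t})=O(n^{2-1/s}),
\end{equation}
due to K\H ov\'ari, S\'os and Tur\'an~\cite{KST}.

We study the tiling version $\ex(n,\ell\times H)$, in which $\ell$
vertex-disjoint copies of $H$ are forbidden. Let $M_{n,x}$ be the join of $K_x$
with an independent set of size $n-x$, and let $L_{n,x}$ consist of $K_x$ and
$n-x$ isolated vertices. These graphs settle the case of matchings~\cite{EG}.

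\begin{theorem}[Erd\H os--Gallai, 1959]\label{thm:EG}
If $1\le\ell\le n/2$, then
\[\ex(n,\ell\times K_2)=\max\{e(M_{n,\ell-1}),e(L_{n,2\ell-1})\}.\]
\end{theorem}

From now on $H$ is a fixed bipartite graph without isolated vertices, and $\cC$
is the family of its components. A \emph{piece} in a graph is a subgraph
isomorphic to a member of $\cC$. The colour classes of a piece $F$ have sizes
$s(F)\le t(F)$. Let $s$ and $t$ be the sums of these numbers over the components
of $H$, and put $h:=s+t$. Grosu and Hladk\'y~\cite{GH} extended
Theorem~\ref{thm:EG} in an approximate form.

\begin{theorem}[Grosu--Hladk\'y, 2012]\label{thm:GH}
For $\alpha\in(0,1)$ let
\[T_{s,t}(\alpha):=\max\Big\{\frac{2s\alpha}h-\Big(\frac{s\alpha}h\Big)^2,\
\alpha^2\Big\}.\]
Every $n$-vertex graph with at least $T_{s,t}(\alpha)\binom n2$ edges contains
$\alpha n/h-o(n)$ disjoint copies of $H$.
\end{theorem}

The second expression takes over at $\alpha_0:=2sh/(s^2+h^2)\le4/5$. The theorem
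is asymptotically sharp for $\alpha\ge\alpha_0$. It is so for all $\alpha$ if
$H$ is \emph{rigid}, that is, if $H$ has no vertex cover of size less than $s$.
Complete bipartite graphs, paths, and bipartite graphs with a perfect matching
are rigid. For other graphs the threshold can be smaller, as Chen, Liu, Sun and
Wang~\cite{CLSW} showed by determining it for a six-vertex tree.

Grosu and Hladk\'y remarked that an exact version of Theorem~\ref{thm:GH} would
run into the Zarankiewicz problem. Exact results for all $\ell$ are known for
some trees, such as the three-vertex path~\cite{YZ} and stars~\cite{LYL}. For
general $H$, the closest work is that of Hou, Hu, Li, Liu, Yang and
Zhang~\cite{Hou1,Hou2}. Write
\[D:=1+\ex(n,H)/n.\]
They treat three ranges, with $c$ a small and $C$ a large constant. For
$\ell\le cD$ they find the exact value under a boundedness hypothesis on $H$.
For $C(D+\sqrt n)\le\ell\le cn$ they find it for connected rigid $H$ with
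$s\ge2$, and for even cycles they remove the term $\sqrt n$. For
$\ell\ge(1-c)n/h$ they give near-optimal bounds. They conjecture that for
$H=K_{s,s}$ their three constructions give the asymptotics for every $\ell$.
Among non-bipartite graphs, $K_3$ and $K_4$ are treated in~\cite{ABHP,HHLZ}. The
corresponding minimum degree problem was solved asymptotically by
Koml\'os~\cite{Kom}.

In this paper we deal with the ranges in between. Put
\[a:=s\ell-1,\qquad k:=h\ell-1,\qquad m:=n-k.\]
We say that an $n$-vertex graph has
\begin{itemize}
\item \emph{type P} if some set of $\ell-1$ vertices meets every copy of $H$;
\item \emph{type M} if some set of $a$ vertices contains at least $s(F)$
vertices of every piece $F$;
\item \emph{type L} if some set of $k$ vertices contains every piece.
\end{itemize}
No such graph contains $\ell\times H$. Let $\pi$, $\mu$ and $\lambda$ be the
largest numbers of edges in graphs of these three types. Clearly
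$\pi=e(M_{n,\ell-1})+\ex(n-\ell+1,H)$. The graph $K_{a,n-a}$ always has type M,
and $M_{n,a}$ has type M when $H$ is rigid. Our main theorem reduces the tiling
problem to these quantities, whose definitions involve only one copy at a time.

\begin{theorem}\label{thm:main}
There is $C=C(H)$ such that the following hold whenever $CD\le\ell\le n/h$.
\begin{enumerate}
\item $\max\{\mu,\lambda\}\le\ex(n,\ell\times H)\le
\max\{e(M_{n,a}),\ \mu,\ \lambda+(s-1)m\}$.
\item The term $(s-1)m$ can be omitted if $H$ is complete bipartite, or has a
perfect matching, or is connected and has a leaf. If such an $H$ is rigid, then
\[\ex(n,\ell\times H)=\max\{\mu,\lambda\}.\]
\item If $\ell\le n/C$, then $\ex(n,\ell\times H)=\mu$, whether or not $H$ is
rigid.
\end{enumerate}
\end{theorem}

To evaluate $\mu$ and $\lambda$, consider the pairs $(F,S)$ with $F\in\cC$,
$S\subseteq V(F)$ and $|S|<s(F)$. Let $\cF$ consist of all the graphs $F-S$, and
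$\cF_0$ of those with $S$ independent. Let $\cG$ consist of the graphs $F[S]$ for
which $S$ is a vertex cover of $F$. Every member of $\cF_0\cup\cG$ has an edge,
because an independent vertex cover of $F$ is a colour class. Since $\cF_0$
contains a subgraph of $K_{1,t}$, we have $\ex(b,\cF_0)\le(t-1)b/2$.

\begin{proposition}\label{prop:values}
There is $C=C(H)$ such that the following hold whenever $CD\le\ell\le n/h$.
\begin{enumerate}
\item $0\le\lambda-\binom k2-\ex(m,\cC)\le(\delta(H)-1)m$, where $\delta(H)$ is
the minimum degree.
\item $\mu\le e(M_{n,a})+\ex(n-a,\cF_0)$.
\item If $H$ is rigid, then $\mu\ge e(M_{n,a})+\ex(n-a,\cF)$, with equality if
$\ell\ge C\sqrt n$.
\item If $\ell\le n/C$, then $\mu=a(n-a)+\ex(a,\cG)+O(n)$.
\end{enumerate}
\end{proposition}

Thus, for every rigid $H$ and throughout this range,
\[\ex(n,\ell\times H)=\max\Big\{e(M_{n,a}),\ \binom k2+\ex(m,\cC)\Big\}+O(n).\]
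In two basic cases the bounds in (ii) and (iii) coincide, and give
\begin{equation}\label{eq:explicit}
\mu=e(M_{n,a})+
\begin{cases}
\lfloor(t-1)(n-a)/2\rfloor&\text{if }H=K_{s,t},\\
1&\text{if }H=C_{2s},\ s\ge3.
\end{cases}
\end{equation}
Indeed, for $K_{s,t}$ every member of $\cF$ contains $K_{1,t}$ or $C_4$, and it
is well known that for large $b$ there is a $C_4$-free graph of order $b$ with
maximum degree $t-1$ and $\lfloor(t-1)b/2\rfloor$ edges. For $C_{2s}$ every
member of $\cF$ has at least two edges, and both graphs with two edges belong to
$\cF_0$, up to isolated vertices.

We also obtain the right error term in Theorem~\ref{thm:GH}.

\begin{corollary}\label{cor:GH}
The term $o(n)$ in Theorem~\ref{thm:GH} can be replaced by $O(1)$ if
$\alpha<\alpha_0$, and by $O(1+\ex(n,\cC)/n)$ if $\alpha\ge\alpha_0$. Up to the
implied constants, the first bound is best possible for rigid $H$ and the second
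for every $H$.
\end{corollary}

For smaller $\ell$ we need a hypothesis on $H$, of the kind used
in~\cite{Hou3}. Given $w\in V(H)$, let $z(b)$ be the largest number of edges in
a bipartite graph of order at most $b$ that has no copy of $H-w$ with all
neighbours of $w$ in the first class. Call $H$ \emph{critical} if it is
connected, contains a cycle, and $z(n)=o(\ex(n,H))$ for some $w$. Even cycles
are critical, since for them $z(n)=O(n)$. So is $K_{s,t}$ when $t\ge s\ge2$ and
$t>(s-1)!$, since then $z(n)=O(n^{2-1/(s-1)})$ by~\cite{KST} and
$\ex(n,K_{s,t})=\Theta(n^{2-1/s})$ by~\cite{ARS}.

\begin{theorem}\label{thm:all}
If $H$ is critical and $n$ is large, then the conclusions of
Theorem~\ref{thm:main} hold for all $1\le\ell\le n/h$, with $\max\{\pi,\mu\}$ in
place of $\mu$. In particular, if $s\ge2$ and $H$ is $C_{2s}$, or $K_{s,t}$ with
$t>(s-1)!$, then
\[\ex(n,\ell\times H)=\max\{\pi,\mu,\lambda\}\qquad\text{for all }
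1\le\ell\le n/h.\]
If moreover $s\le5$, then $\mu$ may be replaced in this formula by the right-hand
side of~\eqref{eq:explicit}.
\end{theorem}

This proves the conjecture of~\cite{Hou1} for $K_{2,2}$ and $K_{3,3}$.

Neither of the linear error terms above can be removed in general. First let $H$
be the disjoint union of $K_2$ and $K_{2,8}$, so that $\alpha_0=8/17$ and
$\lambda=\binom k2$. Join one vertex of $K_{k-1}$ to $m+1$ new vertices. A copy
of $\ell\times H$ could use only one of the new vertices, so there is none. If
$h\ell/n\to\alpha\in(8/17,1/2)$, this graph has
$\max\{\mu,\lambda\}+\Omega(n)$ edges.

Next let $H=C_4$ and $m=q^2$, where $q\le k$ is an odd prime. On $\mathbb F_q^2$
take the usual $C_4$-free graph, in which distinct $(x,y)$ and $(x',y')$ are
adjacent if $y+y'=xx'$. In a disjoint $K_k$ choose vertices $c_x$
($x\in\mathbb F_q$), delete the edges among them, and join each $(x,y)$ to $c_x$.
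Two points with the same first coordinate have no common neighbour in
$\mathbb F_q^2$, so no $C_4$ meets $\mathbb F_q^2$. Hence
$\lambda\ge\binom k2+(q^3+q^2)/2$, whereas counting paths of length two gives
$\ex(m,C_4)\le q^3/2+q^2/4$. So the union of a clique and a $C_4$-free graph is
at least $m/4$ edges short of being extremal.

Our results leave two ranges open. For non-rigid $H$ and $n/C<\ell<\alpha_0n/h$,
the upper bound need not be sharp. For non-critical $H$ we do not treat
$\ell<CD$, and here the Zarankiewicz problem is a real obstacle. Consider the
join of $K_{2\ell-1}$ with a $K_{3,4}$-free graph, where
$\ell\sim\ex(n,K_{4,4})/(3n)$. It shows that the conjecture of~\cite{Hou1} for
$K_{4,4}$ implies $\ex(n,K_{3,4})\le(2/3+o(1))\ex(n,K_{4,4})$, which to our
knowledge is open.

\section{Tools for the proofs}

We use Szemer\'edi's Regularity Lemma in the following form
(see~\cite[Theorem~1.10]{KS}). Recall that a pair $(X,Y)$ is
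\emph{$\eps$-regular} if its edge density changes by less than $\eps$ on passing
to subsets of sizes greater than $\eps|X|$ and $\eps|Y|$.

\begin{lemma}[Regularity Lemma]\label{lem:reg}
For all $\eps,d>0$ there is $M$ such that every graph of order $n\ge M$ has at
most $M$ disjoint clusters of equal size, covering all but at most $\eps n$
vertices, with the following property. All but at most $(d+3\eps)n^2$ edges join
two clusters that form an $\eps$-regular pair of density greater than $d$.
\end{lemma}

The next lemma gives the rough structure of a graph without a large tiling. Its
proof uses linear programming duality, which was applied to tiling problems, for
instance, by Hladk\'y, Hu and Piguet~\cite{HHP}.

\begin{lemma}\label{lem:sets}
Let $0<\eta<1$, let $n$ be large, and let $G$ be an $n$-vertex graph without
$\ell\times H$, where $\ell\le n/h$. There are sets $A\subseteq S\subseteq V(G)$
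with $|S|+\frac ts|A|\le h\ell+\eta n$ such that all but at most $\eta n^2$ edges
meet $A$ or lie inside $S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} with $d=\eta/2$ and $\eps=\eta/6$. Let $N$ be the size
of the clusters $V_i$, and write $i\sim j$ if $(V_i,V_j)$ is $\eps$-regular of
density greater than $d$. Choose numbers $y_{ij}\ge0$, one for each ordered pair
$i\sim j$, to maximise $h\sum y_{ij}$ subject to $\sum_j(ty_{ij}+sy_{ji})\le1$
for all $i$. By duality there are $f_i\ge0$ with $\sum f_i=h\sum y_{ij}$ and
$tf_i+sf_j\ge h$ whenever $i\sim j$.

For each $i\sim j$ choose greedily $\lfloor(1-2\eps)y_{ij}N\rfloor$ copies of
$K_{s,t}$ with $t$ vertices in $V_i$ and $s$ in $V_j$, all disjoint. This is
possible by regularity and~\eqref{eq:KST} applied to $K_{t,t}$, since every
cluster always has at least $2\eps N$ unused vertices. We obtain fewer than
$\ell$ copies, so $N\sum f_i\le h\ell+\eta n$.

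Take $y\in(0,1)$ uniformly at random. Let $S$ be the union of the clusters with
$f_i\ge1-y$, and $A$ the union of those with $f_i>1+ty/s$. The expected
contribution of $V_i$ to $|S|+\frac ts|A|$ is at most
$N(\min\{f_i,1\}+\max\{f_i-1,0\})=Nf_i$. So some $y$ gives the required
inequality. Finally, if $i\sim j$ and $f_i<1-y$, then $sf_j>h-t(1-y)=s+ty$, and
hence $V_j\subseteq A$.
\end{proof}

To complete tilings inside very dense graphs we use the theorem of Sauer and
Spencer~\cite{SS}.

\begin{lemma}\label{lem:SS}
If $G_1$ and $G_2$ have order $N$ and $2\Delta(G_1)\Delta(G_2)<N$, then the
complement of $G_2$ contains $G_1$.
\end{lemma}

We finish with three elementary facts.

\begin{fact}\label{f:ex}
The function $\ex(\cdot,\cC)$ is superadditive, and for $1\le b\le n$,
\[\tfrac{b(b-1)}{n(n-1)}\,\ex(n,\cC)\le\ex(b,\cC)\le2Db.\]
Hence every $\cC$-free graph of order $b\le n$ has a vertex of degree at most
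$4D$, and $\ex(b,\cC)\le\ex(b-1,\cC)+4D$.
\end{fact}

\begin{proof}
Disjoint unions give superadditivity, and so
$\lfloor n/b\rfloor\ex(b,\cC)\le\ex(n,\cC)\le Dn$. The lower bound follows by
averaging over $b$-subsets.
\end{proof}

\begin{fact}\label{f:int}
For every $\eps>0$ there are $r$ and $c>0$ such that among any $r$ subsets of an
$n$-set, each of size at least $\eps n$, some $s$ have at least $cn$ common
elements.
\end{fact}

\begin{proof}
If $r=\lceil s/\eps\rceil$, then at least $n/r$ elements lie in $s$ or more of
the sets.
\end{proof}

\begin{fact}\label{f:crit}
Let $B$ be a set of at most $b$ vertices of a graph $G$, and let $v\notin B$. If
more than $2z(b)$ edges of $G[B]$ meet the neighbourhood $N(v)$, then
$G[B\cup\{v\}]$ has a copy of $H$ containing $v$.
\end{fact}

\begin{proof}
Put each vertex of $N(v)\cap B$ into the first class independently with
probability $1/2$, and the rest of $B$ into the second. For some outcome more
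than $z(b)$ edges cross. Now let $v$ play the role of $w$.
\end{proof}

\section{The proofs}

We follow the stability method of Simonovits~\cite{Sim}. The main work is in
Lemmas~\ref{lem:M} and~\ref{lem:L}. They turn a graph that is close to one of the
constructions into a graph of type M or L, by a replacement of vertices in the
spirit of Zykov's symmetrisation. The theorems are deduced afterwards.

We argue with sequences of $n$-vertex graphs $G$ without $\ell\times H$, where
$n\to\infty$ and $h\ell/n\to\alpha\in[0,1]$. We write $V=V(G)$, pass to
subsequences freely, and assert inequalities only for large $n$. Note that
$D=o(n)$ by~\eqref{eq:KST}. A vertex $v$ is \emph{free} if, for every set of at
most $2h\ell$ other vertices, some copy of $H$ contains $v$ and avoids that set.

\begin{lemma}\label{lem:M}
Suppose that $\ell\to\infty$ and that $A_0,T\subseteq V$ satisfy
\[|A_0|=(s+o(1))\ell,\qquad|T|=(x+o(1))n,\qquad
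\sum_{v\in A_0}|N(v)\triangle T|=o(\ell n).\]
Suppose also that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T=V$ and $\alpha\le4/5$;
\item $H$ is connected, $\alpha=0$, $x>1/s$, and for each fixed $\eps>0$ every
vertex with at least $\eps n$ neighbours outside $T$ is free.
\end{enumerate}
Then $e(G)\le\mu$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$ with $s\gamma<x-\alpha$ and, in case (b), $\gamma<x-1/s$. Put
$\eps:=\gamma/(10h)$. Let $P$ be the set of vertices with at least $\eps n$
neighbours outside $T$; it is empty in case (a). Let $A$ be the set of vertices
outside $P$ with at most $\gamma n$ non-neighbours in $T\setminus A_0$. Put
$B:=V\setminus A$ and $j:=a-|A|$. We have $|A_0\setminus A|=o(\ell)$, so
$j\le o(\ell)$. The \emph{saving} of a piece $F$ is $s(F)-|V(F)\cap A|$, and $F$
is \emph{cheap} if its saving is positive. We claim that
\begin{equation}\label{eq:saving}
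j\ge0,\text{ and disjoint cheap pieces have total saving at most }j.
\end{equation}
Otherwise some family of at most $\max\{j+1,0\}=o(\ell)$ disjoint cheap pieces
has total saving at least $j+1$. Use these as components of $\ell\times H$. Then
enough vertices of $A$ are left for the smaller classes of all the other
components. Reserve such vertices, taking those in $A_0$ first, and choose the
larger classes greedily. At any time at most $h\ell$ vertices are used or
reserved, and they include all but $o(\ell)$ vertices of $A_0$. So each smaller
class has at least $|T|-h\ell-s\gamma n-o(n)=\Omega(n)$ available common
neighbours. We obtain $\ell\times H$, and this contradiction
proves~\eqref{eq:saving}.

If $j=0$, then $G$ has type M. Assume that $j\ge1$. We now know that
$|A\triangle A_0|=o(\ell)$. Let $\Gamma$ be the set of vertices of $T$ with at
most $|A|/(2h)$ non-neighbours in $A$. Then $|T\setminus\Gamma|=o(n)$, and any
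$h$ vertices of $\Gamma$ have at least $|A|/2$ common neighbours in $A$. Put
$\kappa:=|T|-a$. In both cases $|T\setminus A_0|=\kappa+o(n)$.

Let $Q$ be the set of vertices of $B\setminus P$ with at least $2\eps n$
neighbours in $B$. Each $v\in Q$ has at least $\eps n/2$ neighbours in
$\Gamma\setminus A$. For $F\in\cC$, take $t(F)$ of these and $s(F)-1$ of their
common neighbours in $A$. With $v$ they span a piece of saving $1$, which can be
chosen to avoid any $h(j+1)$ other vertices. Each $v\in P$ is free, so it lies in
a piece of saving $s$ that avoids any $h(j+1)$ other vertices. A greedy choice
and~\eqref{eq:saving} give $s|P|+|Q|\le j$. A vertex of $P$ has degree at most
$n\le s(\kappa-\gamma n)$. A vertex of $Q$, not being in $A$, has at most
$\kappa-\gamma n+\eps n+o(n)$ neighbours in $B$. Therefore
\begin{equation}\label{eq:PQ}
\sum_{v\in P\cup Q}|N(v)\cap B|\le j(\kappa-\gamma n+\eps n+o(n)).
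\end{equation}

Let $Z$ be the vertex set of a maximal family of disjoint cheap pieces, so that
$|Z|\le hj$. The graph $G[B\setminus Z]$ is $\cC$-free. By Fact~\ref{f:ex} it has
a set $J$ of $j$ vertices meeting at most $4Dj$ of its edges. Put $A^+:=A\cup J$
and $R:=J\cup(Z\cap A)$. We form a graph $G'$ in two steps. First delete the
edges of $G[B]$ that meet $Z$. Then delete all edges meeting $R$, and join $R$
completely to $\Gamma\setminus R$.

By~\eqref{eq:PQ}, the first step loses at most
$j(\kappa-\gamma n+(2h+1)\eps n+o(n))$ edges. The second step deletes at most
$|Z\cap A|(|T|+\eps n)+j(a+4D)$ edges and adds $|R|(|T|-o(n))$. Hence
\[e(G')-e(G)\ge jn\big(\gamma-(3h+1)\eps-o(1)\big)>0.\]

It remains to show that the $a$-set $A^+$ witnesses that $G'$ has type M. Suppose
that a piece $F$ of $G'$ has fewer than $s(F)$ vertices in $A^+$. A vertex of $F$
in $Z\setminus A$ has all its $F$-neighbours in $A^+$, so there are fewer than $s$
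of them. In $G'$ they have at least $\kappa-s\gamma n-o(n)=\Omega(n)$ common
neighbours outside $A^+\cup Z$. We may therefore replace such vertices, and assume
that $F$ avoids $Z\setminus A$. Next, a vertex of $F$ in $R$ has all its
$F$-neighbours in $\Gamma\setminus R$, so it can be replaced by an unused common
neighbour of these in $A\setminus Z$. The result is a cheap piece of $G$ disjoint
from $Z$, contrary to maximality.
\end{proof}

\begin{lemma}\label{lem:L}
Suppose that $\alpha\ge\alpha_0$, and that $G$ differs in $o(n^2)$ edges from the
clique on a set $S$ of size $(\alpha+o(1))n$. Then $e(G)\le\lambda+(s-1)m$. If
$H$ is complete bipartite, or has a perfect matching, or is connected and has a
leaf, then $e(G)\le\lambda$.
\end{lemma}

\begin{proof}
Put $\gamma:=\alpha/(10h)$, $\eps:=\gamma/(10h)$ and $\kappa:=k-\gamma n/2$. Let
$K$ be the set of vertices with at most $\gamma n$ non-neighbours in $S$. Put
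$W:=V\setminus K$ and $j:=k-|K|$. Then $|K\triangle S|=o(n)$ and $|j|=o(n)$, and
only $o(n^2)$ edges meet $W$. Each vertex of $W$ has at most $\kappa$ neighbours
in $K$. Each vertex of $K$ has at most $2\gamma n$ non-neighbours in $K$, so
\begin{equation}\label{eq:common}
\text{any $h$ vertices of $K$ have at least $\alpha n/2$ common neighbours in
$K$.}
\end{equation}
The condition $\alpha\ge\alpha_0$ says that $s(1-\alpha)\le t^2\alpha/(2h)$. Since
$t\alpha/h<\alpha-\gamma/2$, it follows that
\begin{equation}\label{eq:ratio}
s|W|\le t\kappa/2.
\end{equation}
We claim that
\begin{equation}\label{eq:cover}
j\ge0,\text{ and disjoint pieces cover at most $j$ vertices of $W$.}
\end{equation}
Otherwise at most $\max\{j+1,0\}=o(n)$ disjoint pieces cover at least $j+1$
vertices of $W$. Use these as components of $\ell\times H$. The unused part of $K$
has enough vertices for the other components, and contains them by
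Lemma~\ref{lem:SS}. This proves~\eqref{eq:cover}. If $j=0$, then $G$ has type L,
so assume that $j\ge1$.

\smallskip
\emph{Exceptional vertices.}
Let $X$ be the set of vertices with at least $\eps n$ neighbours in $W$. Then
$|X|=o(n)$. Put $K':=K\setminus X$, let $Y$ be the set of vertices of $W$ with at
least $h(j+1)$ neighbours in $K'$, and put $W':=W\setminus(X\cup Y)$.

Neighbourhoods in $H$ are independent. So, once a vertex of a component is placed
and its neighbours are placed on adjacent vertices of $K'$, we can complete the
piece inside $K'$ by~\eqref{eq:common}, avoiding any $o(n)$ other vertices. A
family of disjoint pieces, each meeting $W$, has at most $j$ members. It can
therefore be extended in this way to cover any further vertex of $Y$. In
particular $|Y|\le j$, and every vertex of $X$ has at least $\eps n/2$ neighbours
in $W'$.

Take a maximal collection of disjoint $s$-subsets of $X$, each with at least
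$j+t$ common neighbours in $W'$. Let $q$ be their number, and let $X_1$ be the
rest of $X$. By Fact~\ref{f:int} we have $|X_1|=O(1)$. Thus only $O(j)$ vertices
of $W'$ have $s$ or more neighbours in $X_1$.

Call a number $u$ \emph{attainable} if some family of disjoint pieces, each
meeting $W$ and avoiding $X\setminus X_1$, covers $u$ vertices of $W\setminus Y$.
Extend such a family by a copy of $H$ on each of the $q$ chosen sets and $t$ of
its common neighbours in $W'$. This is possible because at most $j$ vertices of
$W$ are ever used. Then cover the rest of $Y$. By~\eqref{eq:cover},
\begin{equation}\label{eq:budget}
u+tq+|Y|\le j\qquad\text{for every attainable }u.
\end{equation}
In particular $|X|=O(j)$.

\smallskip
\emph{A graph of type L.}
Let $G_1$ be the spanning subgraph of $G$ that keeps the edges inside $K'\cup W'$,
and the edges from $X_1$ to those vertices of $W'$ with fewer than $s$ neighbours
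in $X_1$. In $G_1$ take a maximal family $\cP_0$ of disjoint pieces that meet $W'$
and avoid $X_1$. Extend it to a maximal family $\cP_0\cup\cP_1$ of disjoint pieces
that meet $W'$, and let $Z$ be its vertex set. Then $|Z|\le hj$, and every member
of $\cP_1$ meets $X_1$.

Obtain $G_2$ from $G_1$ by deleting the edges that meet $Z$ and do not lie inside
$K'$. Every piece of $G_2$ lies in $K'$. Indeed, any other piece meets $W'$, and
its vertices in $Z$ lie in $K'$ together with all their neighbours.
By~\eqref{eq:common} we can replace these one at a time by vertices of
$K'\setminus Z$, which contradicts maximality.

By Fact~\ref{f:ex} there is a set $J\subseteq V\setminus K'$ of size
$k-|K'|=O(j)$ that meets $O(jD)$ edges of $G_2-K'$. Each of its vertices has fewer
than $h(j+1)$ neighbours in $K'$ in the graph $G_2$, so $J$ meets $o(jn)$ edges of
$G_2$. Delete these, and join each vertex of $J$ to all other vertices of
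$K'\cup J$. Call the result $G_3$. In any piece of $G_3$ we can replace the
vertices of $J$ one at a time by vertices of $K'$, and obtain a piece of $G_2$.
Hence every piece of $G_3$ lies in $K'\cup J$, and $e(G_3)\le\lambda$.

\smallskip
\emph{Counting edges.}
The graph $G_3[K'\cup J]$ has no more non-edges than $G[K]$, so it has at least
$j|K|=jk-o(jn)$ more edges. The edges of $G$ that meet $W$ and were deleted are:
\begin{itemize}
\item at most $\kappa|Y|$ edges between $Y$ and $K'$;
\item at most $sq|W|$ edges between $X\setminus X_1$ and $W'$;
\item the edges of $G_1$ that meet $Z\cap X_1$, whose number $\sigma$ satisfies
\[\sigma\le\min\{s-1,|Z\cap X_1|\}\,|W|;\]
\item at most $j\eps n$ edges between $Y\setminus X$ and $W'$, and at most
$hj(\eps n+h(j+1))$ edges of $G_1$ that meet $Z\setminus X_1$;
\item $o(jn)$ others, namely those inside $X\cup Y$, those between
$(X\cap W)\setminus Y$ and $K'$, those between $X_1$ and $W'$ that are not in
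$G_1$, and those of $G_2$ that meet $J$.
\end{itemize}
Since $k=\kappa+\gamma n/2$, the inequalities \eqref{eq:ratio}
and~\eqref{eq:budget} give
\begin{equation}\label{eq:gain}
\lambda-e(G)\ge u\kappa-\sigma+j\gamma n/4\qquad\text{for every attainable }u.
\end{equation}
Taking $u=0$ and using $\sigma\le(s-1)(m+j)$, we get the first assertion.

For the second we need an attainable $u$ with $\sigma\le u\kappa$. Suppose that
$H$ has a perfect matching. Then $s=t$, so $|W|\le\kappa$. In each member of
$\cP_1$ the vertices of $X_1$ are matched into $W'$. So some $u\ge|Z\cap X_1|$ is
attainable, as required.

In the other two cases we may assume that $\sigma>0$, and take $F\in\cP_1$.
By~\eqref{eq:ratio} it suffices to attain some $u\ge t/2$. Each vertex of $F$ in
$W'$ has fewer than $\delta(H)$ of its $F$-neighbours in $K'$. Otherwise we could
complete a piece on it inside $K'$, against the maximality of $\cP_0$.

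Let $H=K_{s,t}$. As $F$ meets $X_1$, one of its classes lies in $W'$. If this
class has size $t$, we are done. Otherwise it has size $s$, and the other class
has at most $s-1$ vertices in each of $K'$ and $X_1$. So $F$ has at least
$\max\{s,t-s+2\}\ge t/2$ vertices in $W'$.

Finally let $H$ be connected with a leaf. No edge of $F$ joins $K'$ to
$W'\cup X_1$, so $F$ lies in $W'\cup X_1$. If at least $h/2$ of its vertices are
in $W\setminus Y$, we are done. Otherwise at least $h/2$ are in
$X_1\cap(K\cup Y)$. Each of these has at least $h(j+1)$ neighbours in $K'$ and
$\eps n/2$ in $W'$. We greedily make each of them the neighbour of a leaf in a
piece of its own, with that leaf in $W'$ and the remaining vertices in $K'$. This
attains some $u\ge h/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are clear. If an upper bound fails for every $C$, there is a
sequence of counterexamples $G$ with $\ell/D\to\infty$. In part (iii) we also have
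$\alpha=0$.

Suppose that $\alpha=0$. Then $e(G)>\mu\ge a(n-a)=(s-o(1))\ell n$. Let $U$ be the
vertex set of a maximal family of disjoint copies of $H$. Then $|U|<h\ell$ and
$e(G-U)\le\ex(n,H)=o(\ell n)$. For fixed $\eps>0$ let $A_0$ be the set of vertices
of $U$ of degree at least $\eps n$. By Fact~\ref{f:int}, all but $O(1)$ of them
can be split into $s$-sets with $\Omega(n)$ common neighbours. Any $\ell$ such
sets would extend greedily to $\ell\times K_{s,t}$. Hence
\[|A_0|\le s\ell+O(1)\qquad\text{and}\qquad
\sum_{v\in A_0}\deg(v)\ge(s-\eps h-o(1))\ell n.\]
If we let $\eps\to0$ slowly, Lemma~\ref{lem:M}(a) applies and gives
$e(G)\le\mu$, a contradiction.

Suppose that $\alpha>0$. Then $e(G)\ge\max\{e(M_{n,a}),\binom k2\}$. Apply
Lemma~\ref{lem:sets} with $\eta\to0$ slowly, and let $|A|/n\to p$ and $|S|/n\to y$.
Then $p\le y\le\alpha-tp/s$, and
\[\frac{2e(G)}{n^2}-o(1)\le y^2+2p(1-y)\le
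g(p):=\Big(\alpha-\frac{tp}s\Big)^2+2p\Big(1-\alpha+\frac{tp}s\Big).\]
The second inequality is strict unless $y=\alpha-tp/s$. The function $g$ is
strictly convex on $[0,s\alpha/h]$, and its values at the two ends are the
limiting densities of $L_{n,k}$ and $M_{n,a}$. So equality holds throughout, and
$p$ is an endpoint at which $g$ is largest. If $p=0$, then $y=\alpha\ge\alpha_0$
and Lemma~\ref{lem:L} applies. If $p=s\alpha/h$, then $y=p$ and
$\alpha\le\alpha_0\le4/5$, and Lemma~\ref{lem:M}(a) applies with $A_0=A$. Either
way we have a contradiction.
\end{proof}

The partition of $B$ in the next proof, and the families $\cF$ and $\cF_0$, come
from Hou et al.~\cite{Hou1,Hou2}.

\begin{proof}[Proof of Proposition~\ref{prop:values}]
The lower bound in (i) comes from the disjoint union of $K_k$ and a $\cC$-free
graph. For the upper bound, let $G$ have type L with witness $K$, and put
$W:=V\setminus K$. Let $K_0$ be the set of vertices of $K$ that are non-adjacent
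to more than $k/(4h)$ other vertices of $K$. Then $K$ spans at least
$k|K_0|/(8h)\ge8D|K_0|$ non-edges. The edges meeting $W$ form a $\cC$-free graph.
If $|K_0|\ge k/2$, their number is at most $\ex(m,\cC)+8D|K_0|$ by
Fact~\ref{f:ex}. Otherwise each vertex of $W$ has fewer than $\delta(H)$
neighbours in $K\setminus K_0$, or we could complete a piece on it greedily. Their
number is then at most
\[(\delta(H)-1)m+\ex(m+|K_0|,\cC)\le(\delta(H)-1)m+\ex(m,\cC)+4D|K_0|.\]
This proves (i).

The lower bound in (iii) comes from joining $K_a$ to an $\cF$-free graph. That in
(iv) comes from joining a $\cG$-free graph of order $a$ to an independent set.

Now let $G$ have type M with witness $A$. Put $B:=V\setminus A$, and let $N$ be
the number of non-adjacent pairs in $A\times B$. Let $B_0$ be the set of vertices
of $B$ with more than $a/(2h)$ non-neighbours in $A$, and put
$B_1:=B\setminus B_0$. Any $h$ vertices of $B_1$ have at least $a/2$ common
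neighbours in $A$. As $G$ has type M, it follows that $G[B_1]$ is $\cF_0$-free,
and that every vertex of $B$ has at most $t-1$ neighbours in $B_1$. Put
$e_1:=e(G[B_1])$ if $|B_1|\ge h$. Otherwise put $e_1:=0$, and note that
$e(G[B_1])\le|B_0|$. In both cases $e_1\le\ex(n-a,\cF_0)$ and
\begin{equation}\label{eq:typeM}
e(G)\le e(G[A])+a(n-a)+e_1+\big(e(G[B_0])+t|B_0|-N\big).
\end{equation}
So far we have used only that $a$ is large. Since $G[B_0]$ is $\cC$-free and
$\ell\ge CD$,
\[e(G[B_0])+t|B_0|\le(2D+t)|B_0|\le N/2.\]
This proves (ii).

For (iii), we are done if $G[B_1]$ is $\cF$-free. Otherwise the common
neighbourhood in $A$ of a copy of a member of $\cF$ has at least $a/2$ vertices
and contains no $K_s$. By Tur\'an's theorem $A$ spans $\Omega(a^2)$ non-edges.
When $\ell\ge C\sqrt n$ this exceeds $e_1$, and $e(G)\le e(M_{n,a})$.

For (iv), let $A'$ be the set of vertices of $A$ with more than $|B|/(2h)$
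non-neighbours in $B$. Any $s$ vertices of $A\setminus A'$ have at least $|B|/2$
common neighbours in $B$, so $G[A\setminus A']$ is $\cG$-free. When $\ell\le n/C$,
at most $a|A'|\le N/2$ edges of $G[A]$ meet $A'$. Thus
$e(G[A])\le\ex(a,\cG)+N/2+O(1)$, and~\eqref{eq:typeM} gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GH}]
Let $\ell=\alpha n/h-r$ with $|r|=o(n)$. Theorem~\ref{thm:main} and
Proposition~\ref{prop:values} give
\[\ex(n,\ell\times H)\le\max\Big\{e(M_{n,a}),\ \binom k2+\ex(m,\cC)\Big\}+O(n).\]
The numbers $e(M_{n,a})$ and $\binom k2$ fall short of $\binom n2$ times the
respective expressions in $T_{s,t}(\alpha)$ by $\Theta(n)r+O(n)$. This gives both
bounds, since for $\alpha<\alpha_0$ the second expression is strictly smaller than
the first. For rigid $H$ the graphs $M_{n,a}$ show that the first bound is
optimal. For the second, use the disjoint union of $K_k$ and an extremal
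$\cC$-free graph, noting that $\ex(m,\cC)=\Omega(\ex(n,\cC))$ by Fact~\ref{f:ex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $E:=\ex(n,H)$ and $d:=E/n$. As $H$ contains a cycle, $s\ge2$ and $d\to\infty$.
By Theorem~\ref{thm:main} and~\eqref{eq:explicit}, it suffices to consider a
sequence of extremal graphs $G$ with $\ell/d\to\rho\in[0,\infty)$. We first show
that $e(G)\le\max\{\pi,\mu\}$. By Fact~\ref{f:ex},
\[e(G)\ge\pi\ge(1+\rho-o(1))E.\]

Let $U$ be the vertex set of a maximal family of disjoint copies of $H$, and put
$W:=V\setminus U$. Any set of $2h\ell+1$ vertices meets only $o(E)$ edges of the
$H$-free graph $G[W]$. Indeed, these edges lie within $O(n/d)$ sets of size
$O(d)$, and each such set spans $o(d^2)$ edges by~\eqref{eq:KST}. Choose $\xi\to0$
so slowly that this bound and $z(n)$ are both $o(\xi E)$. Let $T$ be the set of
vertices of degree less than $\xi d$ in $G[W]$.

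If $\eps>0$ is fixed and $v$ has at least $\eps n$ neighbours outside $T$, then
$N(v)$ meets at least $\eps\xi E/4$ edges of $G[W]$. More than $2z(n)$ of them
survive the removal of $v$ and any $2h\ell$ other vertices. So $v$ is free, by
Fact~\ref{f:crit}. Let $|T|/n\to x$ and $\ex(n-|T|,H)/E\to\varphi$. Then
$e(G[W])\le(\varphi+o(1))E$, and Fact~\ref{f:ex} gives $\varphi\le1-x^2$.

Suppose that $x=0$. Then all vertices of degree at least $n/(2h)$ are free. If
there are $p$ of them, then $j:=\ell-1-p\ge0$, and the rest of $G$ has at most $j$
disjoint copies of $H$. The rest therefore becomes $H$-free on deleting at most
$hj$ vertices, each of degree less than $n/(2h)$. Hence
\[e(G)\le e(M_{n,p})+\frac{jn}2+\ex(n-p,H)
\le\pi-j(n-\ell)+\frac{jn}2+4Dj\le\pi.\]

Suppose now that $x>0$. Let $U_1$ be the set of vertices of $U$ with at least
$\eps n$ neighbours outside $T$. Let $U_2$ be the set of the other vertices of $U$
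with at least $\eps n$ neighbours in $T$. Using Fact~\ref{f:int} and the freeness
of the vertices of $U_1$, a greedy choice of copies gives
$|U_1|+|U_2|/s\le\ell+O(1)$. Letting $\eps\to0$ slowly, we obtain
\begin{equation}\label{eq:window}
e(G)\le(\varphi+o(1))E+|U_1|n+\sum_{v\in U_2}|N(v)\cap T|
\le\big(\varphi+\rho\max\{1,sx\}+o(1)\big)E.
\end{equation}
Since $\varphi<1$, the lower bound on $e(G)$ forces $\rho>0$, $sx>1$ and
\begin{equation}\label{eq:rho}
\rho(sx-1)\ge1-\varphi.
\end{equation}
The disjoint union of $K_{a,|T|-a}$ and an extremal $H$-free graph of order
$n-|T|$ has type M and $(\varphi+\rho sx+o(1))E$ edges. As $G$ is extremal,
\eqref{eq:window} is tight up to $o(E)$. Since $sx>1$, it follows that
$|U_2|=(s+o(1))\ell$ and $\sum_{v\in U_2}|N(v)\triangle T|=o(\ell n)$. Now
Lemma~\ref{lem:M}(b) gives $e(G)\le\mu$. This proves the first two assertions.

For the last one, let $s\le5$. The construction giving the right-hand side
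of~\eqref{eq:explicit} has type M for every $\ell$. So it suffices to show that
$\mu\le e(M_{n,a})+\ex(n-a,\cF_0)$ in the case $x>0$. We first observe that
\begin{equation}\label{eq:smooth}
\ex(b,H)\le\theta db\quad\text{for all }b\le n,\qquad\text{where }
\theta:=1.21<\frac s{s-1}.
\end{equation}
For bounded $b$ this holds because $d\to\infty$. For large $b$, write $n=(q+y)b$
with $q\ge1$ an integer and $0\le y<1$. Fact~\ref{f:ex} gives
$E\ge(q+y^2-1/b)\ex(b,H)$, and $(q+y)/(q+y^2)\le(1+\sqrt2)/2<\theta$.

By~\eqref{eq:smooth} we have $\varphi\le\frac s{s-1}(1-x)$, so~\eqref{eq:rho}
gives $\rho\ge1/(s-1)$. Hence $\theta d\le(1-2\eta)a$ for some fixed $\eta>0$.
Now take any graph $G$ of type M, with the notation of~\eqref{eq:typeM}. Let $B'$
be the set of vertices of $B_0$ with fewer than $\eta a$ neighbours in $A$. Let $f$
be the number of edges of $G[B_0]$ not inside $B'$. By averaging, some $v\in A$ has
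a neighbourhood that meets at least $\eta f$ of these edges. No copy of $H$ has
exactly one vertex in $A$, so $\eta f\le2z(|B_0|)$ by Fact~\ref{f:crit}.
Criticality and~\eqref{eq:smooth} give $z(b)=o(d)\,b$ uniformly for $b\le n$.
Therefore
\[e(G[B_0])+t|B_0|\le\theta d|B'|+o(a)|B_0|
\le(1-\eta)a|B'|+\frac a{2h}|B_0\setminus B'|\le N,\]
and~\eqref{eq:typeM} gives the required bound on $\mu$.
\end{proof}

\end{document}
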